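\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{The algebra of the $SU(N)$ Hubbard $R$-matrix\\ and its representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Hubbard $R$-matrix from a few local relations between the hopping and the on-site term, and we classify their Hermitian representations up to equivalence of open chains. The $SU(N)$ Hubbard $R$-matrix has a deformation by an arbitrary invertible matrix of size $(N-1)^2$, which in general is not a product of two XX chains. For the $SU(N)\times SU(M)$ model with $N\neq M$, this deformation gives all Hermitian representations in its class, up to a twist. On a ring, the transfer matrix eigenvalues of every representation are those of twisted Hubbard models.
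\end{abstract}

The Hubbard chain was solved by Lieb and Wu \cite{LW}, and Shastry \cite{SA} obtained its $R$-matrix by coupling two free-fermion vertex models. Maassarani \cite{MAS} showed that two XX chains with $N$ states can be coupled in the same way. Martins \cite{MAR} found the $R$-matrix of this $SU(N)$ Hubbard model, checked it for $N=3,4$ and conjectured it for all $N$. He also asked for the algebra behind it, for new representations of that algebra, and for a Bethe Ansatz solution. The conjecture was proved in \cite{MAS2} and the Yang-Baxter equation in \cite{PY}. Maassarani \cite{MAS3} gave an algebra for a single XX chain, together with further representations, any two of which can be coupled. Supersymmetric versions were constructed in \cite{DFFR,FFR}, and Bethe equations for the Hamiltonians were derived in \cite{FO}. In all these models a site is a product of two factors, each carrying its own XX chain. Very recently, Pozsgay \cite{PO} showed that the exchange in a two-label Heisenberg chain can be dressed by an arbitrary gate acting on internal colours, and he reduced that ring to twisted Heisenberg rings.

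In this note we drop the product structure and ask for all representations. We first give relations which imply the Yang-Baxter equation (I), and use them to build a new family of $R$-matrices. We then classify the Hermitian representations (II). Finally, we reduce the periodic transfer matrix to that of the ordinary Hubbard model, with all multiplicities when the two particle numbers are conserved (III), and at the level of eigenvalues in complete generality (IV).

We begin with the building blocks. Let $V$ be a finite-dimensional complex space, $g\in\End V$ and $K\in\End(V\otimes V)$. On a chain, $g_j$ acts on site $j$ and $K_j$ on sites $j,j+1$. We call $(K,g)$ a \emph{representation} if
\begin{gather}
g^2=1,\qquad g_1K_1=-K_1g_1,\qquad g_2K_1=-K_1g_2, \label{a1}\\
K(K^2-1)(K^2-4)=0,\qquad g_1g_2=e^{i\pi K_1}, \label{a2}\\
[K_1,[K_1,K_2]]=K_2,\qquad [K_2,[K_2,K_1]]=K_1. \label{a3}
\end{gather}
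It is \emph{Hermitian} if $K$ and $g$ are Hermitian for an inner product on $V$. Two representations are \emph{isomorphic} if they differ by a change of basis in $V$. They are \emph{equivalent} if, for each $L$, their operators $K_j$, $g_j$ on the open chain of $L$ sites are simultaneously similar. To a representation we attach Shastry's Ansatz
\begin{gather}
\check R(\lambda,\mu)=\check r(\lambda-\mu)+\frac{\cos(\lambda-\mu)}{\cos(\lambda+\mu)}\tanh[h(\lambda)-h(\mu)]\;\check r(\lambda+\mu)\,g_1, \label{R}\\
\check r(\lambda)=\cos^2\!\lambda\,\Big(\frac{1+\sin\lambda}{\cos\lambda}\Big)^{K},\qquad \sinh 2h(\lambda)=U\sin2\lambda,\quad h(0)=0. \nonumber
\end{gather}
Note that $\check R(\lambda,\lambda)=1$. The Lax operator is ${\cal L}(\lambda)=P\check R(\lambda,0)$, where $P$ is the permutation. The transfer matrix $t(\lambda)=\tr_0{\cal L}_{0L}\cdots{\cal L}_{01}$ gives the Hamiltonian $t(0)^{-1}t'(0)=\sum_j(K_j+Ug_j)$.

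The basic example is the electron chain, with site space $W=\C^4$ and
\begin{equation}
K_j=i\sum_{\sigma=\uparrow,\downarrow}\big(c^\dagger_{j+1,\sigma}c_{j,\sigma}-c^\dagger_{j,\sigma}c_{j+1,\sigma}\big),\qquad g_j=(-1)^{n_{j\uparrow}+n_{j\downarrow}}. \label{W}
\end{equation}
These operators are even, so they act as ordinary local matrices on $W^{\otimes L}$. The substitution $c_j\to i^jc_j$ and the Jordan-Wigner transformation make this example equivalent to Shastry's two-spin chain, which we call the $N=2$ chain. For the latter, Shiroishi and Wadati \cite{SW} proved that (\ref{R}) satisfies
\begin{equation}
\check R_{23}(\lambda,\mu)\check R_{12}(\lambda,\nu)\check R_{23}(\mu,\nu)=\check R_{12}(\mu,\nu)\check R_{23}(\lambda,\nu)\check R_{12}(\lambda,\mu). \label{ybe}
\end{equation}

\medskip\noindent
(I) \emph{Every polynomial identity among the $K_j$ and $g_j$ of the open $N=2$ chain holds in every representation. In particular, (\ref{R}) always solves (\ref{ybe}), and the matrices $t(\lambda)$ commute.}
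\medskip

To see this, recall that (\ref{a3}), with the commutativity of distant $K_j$, is a presentation of $so(L)$, in which $iK_j$ generates the rotations of the plane $(j,j+1)$ \cite{BE}. Since $K$ has integer spectrum, we obtain an action of $SO(L)$ on $V^{\otimes L}$. By (\ref{a1}) and (\ref{a2}) it extends to $O(L)$, with $g_j$ the reflection of the $j$-th axis. This action is completely reducible. A Young diagram with three or more columns would give $K_1$ an eigenvalue of at least $3$, so only diagrams with at most two columns occur. For (\ref{W}) the module is $\Lambda(\C^L)\otimes\Lambda(\C^L)$, and the diagram with columns $p,q$ occurs in $\Lambda^p\otimes\Lambda^q$. Thus the electron chain contains every admissible irreducible module, which proves (I).

Let ${\cal A}_L$ be the algebra generated by the operators (\ref{W}) on $W^{\otimes L}$. We have shown that each representation defines homomorphisms $\rho:{\cal A}_L\to\End V^{\otimes L}$, compatible with the juxtaposition of chains. This explains the independence of $N$ noticed in \cite{MAR}.

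We next construct representations. We call $(K,g)$ \emph{graded} if $V=V_{00}\oplus V_{10}\oplus V_{01}\oplus V_{11}$ and $K=E+F$, with the following properties. On $V_{\sigma\tau}$ we put $C=(-1)^\sigma$ and $D=(-1)^\tau$, and $g=CD$. The operator $E$ vanishes when the first labels of the two sites agree. Otherwise it exchanges them, keeps the second labels, and has $E^2=1$. The operator $F$ does the same with the roles of the labels reversed. Lastly,
\begin{equation}
[E_j,F_k]=0\quad\text{for all }j,k. \label{EF}
\end{equation}
The $N=2$ chain and (\ref{W}) are graded, with $\dim V_{\sigma\tau}=1$. Maassarani's models \cite{MAS3} have $V=(A_0\oplus A_1)\otimes(B_0\oplus B_1)$, with $\dim A_\sigma=n_\sigma$ and $\dim B_\tau=m_\tau$, and $E$, $F$ permute the first and the second factors. The $SU(N)\times SU(M)$ model has $n_0=m_0=1$, $n_1=N-1$, $m_1=M-1$. For $M=N$, formula (\ref{R}) is then the $R$-matrix of \cite{MAR}.

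For a word $w=\alpha_1\cdots\alpha_L$ in the four labels let $V_w=V_{\alpha_1}\otimes\cdots\otimes V_{\alpha_L}$. Its \emph{sector} $(p,q)$ counts the ones among the first and among the second labels. A sequence of hops $E_j$, $F_j$ leading from $w$ to $w'$ defines an invertible map
\[
\Gamma(w'|w):V_w\to V_{w'},
\]
which we call the \emph{transport}. It does not depend on the sequence. Indeed, call a hop forward if it moves a one to the right; the other hops are the inverses of these. Two forward hops available in the same word commute, either by (\ref{EF}) or because they act on disjoint bonds. By induction on the number of remaining forward hops, all forward paths from $w$ to the word with all ones on the right give the same map $N_w$. Each hop then equals $N_{w'}^{-1}N_w$, as required. For a single chain this change of basis is the one used in \cite{PO}.

Transport to a fixed word $w_0$ identifies the sector $(p,q)$ with the same sector of the $N=2$ chain times ${\cal H}=V_{w_0}$. The operators $K_j$ and $g_j$ act on the first factor only. Hence every graded pair satisfies (\ref{a1})--(\ref{a3}).

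The new models are graded but do not factorize. Take $V=(\C\oplus A)\otimes(\C\oplus B)$, with $\dim A=n=N-1$ and $\dim B=m=M-1$, and let $\bar E$, $\bar F$ be Maassarani's hoppings. Choose \emph{any} $S\in GL(A\otimes B)$, and extend it by the identity when one of the two factors is empty. Let $S_{jk}$ act on the first factor of site $j$ and the second factor of site $k$. We define the \emph{gate model} by
\begin{equation}
E=S_{11}^{-1}\,\bar E\,S_{11},\qquad F=S_{21}\,\bar F\,S_{21}^{-1}. \label{gate}
\end{equation}
Only (\ref{EF}) needs a proof. Read the colours of a state from left to right, with $A$ before $B$ on each site, and omit the empty places. This gives a string of factors $A$ and $B$. By (\ref{gate}), a hop either leaves the string unchanged or exchanges two neighbours, applying $S$ for $AB\to BA$ and $S^{-1}$ for $BA\to AB$. Two available exchanges $BA\to AB$ are always disjoint. So the induction above shows that sorting the string into $A^{\otimes p}\otimes B^{\otimes q}$ is unambiguous. After sorting, $E_j$ and $F_j$ act as in the $N=2$ chain and leave the colours alone. Therefore they commute.

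Thus (\ref{R}) with (\ref{gate}) solves the Yang-Baxter equation for every $S$. It is the known $R$-matrix for $S=1$, and the Hamiltonian is Hermitian for unitary $S$ and real $U$.

We now turn to the classification. Let $V_s$ and $V_c$ be the eigenspaces $g=-1$ and $g=1$, of dimensions $d_s$ and $d_c$. Let $r$ be the multiplicity of the eigenvalue $2$ of $K$. We leave aside the degenerate case $r=0$.

\medskip\noindent
(II) \emph{Two representations are equivalent if and only if they have the same $(d_s,d_c,r)$. For a Hermitian representation with $r>0$ the following statements hold.}

\emph{(a) There are positive integers $x,y,x',y'$ with}
\begin{equation}
d_s=x+y,\qquad d_c=x'+y',\qquad r=xy=x'y', \label{int}
\end{equation}
\emph{and the representation is unitarily equivalent to one of Maassarani's models.}

\emph{(b) If $x\neq y$ and $x'\neq y'$, the representation is graded.}

\emph{(c) If it is graded and $\dim V_{00}=1$, then up to isomorphism $K=X_2\tilde KX_2^{-1}$. Here $\tilde K$ is a gate model with unitary $S$, and $X$ is a unitary matrix preserving the grading, with $[X\otimes X,\tilde K]=0$.}

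\emph{In particular, for $N\neq M$ the twisted gate models are all the Hermitian representations equivalent to the $SU(N)\times SU(M)$ Hubbard model.}
\medskip

By (\ref{a1}) and (\ref{a2}), $K$ has the eigenvalues $\pm1$ with multiplicity $d_sd_c$ each, on the space $g_1g_2=-1$. On the complement it exchanges $V_s\otimes V_s$ with $V_c\otimes V_c$, and $K^2$ has rank $r$ on each of them. So $(d_s,d_c,r)$ determines the spectra of $g$ and $K$, and conversely. Every element of $O(L)$ is conjugate to a block diagonal matrix of plane rotations and signs. Its trace on $V^{\otimes L}$ is therefore a product of factors $\tr e^{i\theta K}$, $\tr g$ and $\dim V$. Equal characters give equivalent modules, and unitarily equivalent ones in the Hermitian case. This proves the first assertion.

For the rest we use the operator
\begin{equation}
\Sigma=K\ \text{ on } g_1g_2=-1,\qquad \Sigma=1-\tfrac12K^2\ \text{ on } g_1g_2=1. \label{sig}
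\end{equation}
In the $N=2$ chain it permutes the two sites up to signs, and it fixes pairs of equal states. Hence by (I), in every representation,
\[
\Sigma^2=1,\qquad \Sigma_1\Sigma_2\Sigma_1=\Sigma_2\Sigma_1\Sigma_2,\qquad \Sigma g_1\Sigma=g_2,
\]
and on both $V_s^{\otimes3}$ and $V_c^{\otimes3}$
\begin{equation}
1-\Sigma_1-\Sigma_2+\Sigma_1\Sigma_2+\Sigma_2\Sigma_1-\Sigma_2\Sigma_1\Sigma_2=0. \label{anti}
\end{equation}

Let $Q=\tr_2\Sigma$, which commutes with $g$. For Hermitian $\Sigma$ one has
\begin{equation}
\Sigma Q_1\Sigma=Q_2. \label{Q}
\end{equation}
This identity, and its use to obtain integers, come from the theory of involutive $R$-matrices of Lechner, Pennig and Wood \cite{LPW}. We include a short proof. The $\Sigma_j$ represent the symmetric group; let $s_{ij}$ be the transpositions. Put $d=\dim V$, $Q'=\tr_1\Sigma$ and $J=\ell^{-1}\sum_{j=3}^{\ell+2}s_{1j}$, and let $\langle\cdot\rangle$ be the normalized trace. Conjugation by permutations gives $\langle s_{1j}Q_1\rangle=\tr Q^2/d^2$, and $\langle s_{1i}s_{1j}\rangle=\langle\Sigma_1\Sigma_2\rangle=\tr(Q'Q)/d^3$ for $i\ne j$. Hence
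\[
0\le\lim_{\ell\to\infty}\big\langle(J-Q_1/d)^2\big\rangle=\tr(Q'Q-Q^2)/d^3 .
\]
Adding the mirror image of this inequality gives $\tr(Q-Q')^2\le0$. So $Q=Q'$, and $J$ tends to $Q_1/d$ in the normalized Hilbert-Schmidt norm. In the same way $\Sigma_1J\Sigma_1=\ell^{-1}\sum_j s_{2j}$ tends to $Q_2/d$, and (\ref{Q}) follows.

Now take the trace of (\ref{anti}) over the second and third copies of $V_s$. The trace of $\Sigma$ on $V_s\otimes V_s$ is $d_s^2-2r$, and (\ref{Q}) turns each of $\Sigma_1\Sigma_2$ and $\Sigma_2\Sigma_1$ into $Q^2$. We find on $V_s$
\begin{equation}
Q^2-d_sQ+r=0,\qquad \tr Q=d_s^2-2r. \label{quad}
\end{equation}
The roots $x,y$ of this quadratic are real, because $Q$ is Hermitian. If $x\neq y$, the equations $\dim V_s=x+y$ and $\tr Q=x^2+y^2$ force their multiplicities to be $x$ and $y$. If $x=y$, then $2x=d_s$ and $x^2=r$. In both cases they are positive integers, and the same argument applies to $V_c$. Put $m_0=\gcd(x,x')$, $n_0=x'/m_0$ and $n_1=x/m_0$. Then $m_1=y/n_0=y'/n_1$ is an integer. Maassarani's model with these four numbers has the invariants (\ref{int}), which proves (a).

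In case (b), let $V_{10},V_{01}\subset V_s$ and $V_{00},V_{11}\subset V_c$ be the eigenspaces of $Q$. On each $V_\alpha$ we have $Q=\dim V_\alpha$. By (\ref{Q}), $\Sigma$ maps $V_\alpha\otimes V_\beta$ onto $V_\beta\otimes V_\alpha$. Its trace on $V_\alpha\otimes V_\alpha$ is thus $(\dim V_\alpha)^2$, so that $\Sigma=1$ and $K=0$ there. If $\alpha$ and $\beta$ differ in one label, then $K=\Sigma$ exchanges that label, and we call it $E$ or $F$ accordingly.

On the four remaining spaces, $K$ connects the pairs $(10,01)$, $(01,10)$ with the pairs $(00,11)$, $(11,00)$. Each of its blocks exchanges exactly one label, so again $K=E+F$. Here $\Sigma K=K\Sigma=-K$, which gives $\Sigma E=E\Sigma=-F$ and hence $E^2=F^2$. The block diagonal part of $K^2=2-2\Sigma$ then gives $E^2=F^2=1$, and $EF=FE=-\Sigma$.

It remains to prove (\ref{EF}) for adjacent bonds. Take the part of the first relation (\ref{a3}) which is odd under conjugation by $D_3$ and even under $C_1$, $D_1$, $C_3$. It reads
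\[
[E_1,[E_1,F_2]]+[F_1,[F_1,F_2]]=F_2 .
\]
Inspection of the labels gives $F_1F_2F_1=0$ and $F_1^2F_2+F_2F_1^2=F_2$. So the second term equals $F_2$ and the first one vanishes. Since $E_1$ is Hermitian, this implies $[E_1,F_2]=0$. The second relation (\ref{a3}) gives $[E_2,F_1]=0$ in the same way, and (b) follows.

In case (c), identify $V_{00}$ with $\C$, and let $X$ act on $V_\alpha$ as the transport from $\alpha\,(00)$ to $(00)\,\alpha$. A hop on two sites can be made before or after an empty site passes through them. Path independence therefore says that $X\otimes X$ commutes with $E$ and $F$. Then $\tilde K=X_2^{-1}KX_2$ is again graded, since on a chain it arises from $K$ by conjugation with $\prod_jX_j^{\,j}$. For $\tilde K$, moving an empty site acts as the identity, so empty sites may be inserted in any transport without changing it. Put $A=V_{10}$ and $B=V_{01}$. Identify $V_{11}$ with $A\otimes B$ by the transport from $(10)(01)$ to $(11)(00)$, and write the transport from $(10)(01)$ to $(01)(10)$ as $PS$. After inserting empty sites and splitting all doubly occupied ones, any hop can be carried out by moves of empty sites and by the exchanges $(PS)^{\pm1}$. This is the rule which defines (\ref{gate}), and (c) is proved. The last assertion of (II) follows because that class has $\{x,y\}=\{n,m\}$ and $\{x',y'\}=\{1,nm\}$.

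The same operators show that the gate models are new. Let $n=m\ge2$, and suppose that $S$ has no eigenvalue $\pm1$. In a graded representation $Q=\dim V_\alpha$ on $V_\alpha$, so an isomorphism between two such models preserves $V_{00}$, $V_{11}$ and $V_s=A\oplus B$. The operator $P\Sigma$ equals $P$ on $A\otimes A$ and $B\otimes B$, $-S$ on $A\otimes B$, and $-PS^{-1}P$ on $B\otimes A$. Hence the kernel of $(P\Sigma)^2-1$ in $V_s\otimes V_s$ is $(A\otimes A)\oplus(B\otimes B)$, and an isomorphism must preserve or exchange $A$ and $B$. So $S$ is determined up to conjugation by $GL(A)\times GL(B)$ and the replacement $S\to PS^{-1}P$. The $SU(N)$ Hubbard $R$-matrix therefore belongs to a family with at least
\begin{equation}
n^4-2(n^2-1)=N^2(N-2)^2+1 \label{mod}
\end{equation}
moduli, at fixed $U$. For $N=3$ there are at least ten.

By the same argument, an infinitesimal automorphism consists of a number on $V_{00}$ and a pair $X_A,X_B$ with $[X_A\otimes1+1\otimes X_B,S]=0$. Its action on $V_{11}$ is fixed by these, because $K$ is injective on $V_{00}\otimes V_{11}$. Take $S=\sum_ke_{kk}\otimes u_k$, with distinct $u_k$ generating $\End B$. Then $X_A$ must be diagonal and $X_B$ scalar. So for this $S$, and by semicontinuity for generic $S$, the automorphism group has dimension at most $n+2$. On the other hand, the earlier models of this class, including their supersymmetric and abelian twisted versions, conserve every colour and have at least $2n+1$ such symmetries. This bound also holds for a product of two XX chains with a gate inside each factor. Indeed, (\ref{int}) forces $n_0=m_0=1$ up to relabelling, so these gates are two $n\times n$ matrices, each with a commutant of dimension at least $n$. Thus a generic gate model is isomorphic to none of them.

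We finally consider the ring, where equivalent representations can have different spectra. Let $T^0_{\alpha\alpha}(\lambda)$ be the diagonal elements of the monodromy matrix of the $N=2$ chain. The twisted Hubbard transfer matrix is
\begin{equation}
t^0(\lambda;z)=\sum_\alpha z_\alpha T^0_{\alpha\alpha}(\lambda),\qquad z_{00}z_{11}=z_{10}z_{01}. \label{tw}
\end{equation}
For nonzero $z_\alpha$ it describes the Hubbard ring with boundary twists $z_{10}/z_{00}$ and $z_{01}/z_{00}$ for the two species, whose Bethe Ansatz is known \cite{YD,MR}. We also allow the limits in which some $z_\alpha$ vanish.

\medskip\noindent
(III) \emph{In each sector $(p,q)$ of a graded representation,}
\begin{equation}
t(\lambda)=\sum_\alpha T^0_{\alpha\alpha}(\lambda)\otimes Z_\alpha,\qquad Z_{00}Z_{11}=Z_{10}Z_{01}, \label{Z}
\end{equation}
\emph{where the $Z_\alpha$ are commuting operators on ${\cal H}$, independent of $\lambda$ and $U$. So $t(\lambda)$ is block triangular, with one block $t^0(\lambda;z)$ for each joint eigenvalue $z$ of the $Z_\alpha$, counted with multiplicity. If the representation is Hermitian and $0<p,q<L$, the $Z_\alpha$ are unitary and the sum of the blocks is direct.}
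\medskip

Let $\Pi$ move the auxiliary factors from the right end of the chain to the left end. Collecting the permutations in the Lax operators gives
\[
t(\lambda)=\tr_0\Pi\,\check T(\lambda),\qquad \check T(\lambda)=\check R_{L-1,L}(\lambda,0)\cdots\check R_{01}(\lambda,0).
\]
The block of $\check T$ from the word $\alpha w$ to the word $w'\alpha$ is the corresponding element of $T^0_{\alpha\alpha}$ times $\Gamma(w'\alpha|\alpha w)$. Transporting $w$ and $w'$ to $w_0$, we obtain (\ref{Z}), where for any word $u$
\begin{equation}
Z_u=\tr_{V_u}\Pi\,\Gamma(w_0u|uw_0). \label{Zu}
\end{equation}
Moving two words through $w_0$ one after the other shows that $Z_{uv}=Z_uZ_v$. If $u'$ has the same length and sector as $u$, then $\Gamma(u'|u)$ cancels against its inverse under the trace, so $Z_{u'}=Z_u$. This gives the commutativity and the quadratic relation. If $0<p,q<L$, then for each $\alpha$ we may choose $w_0=\alpha w$. In that case $Z_\alpha$ is $\Gamma(w\alpha|\alpha w)$ followed by a cyclic shift of the factors, which is unitary in a Hermitian representation. This proves (III).

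For the gate model ${\cal H}=A^{\otimes p}\otimes B^{\otimes q}$, $Z_{00}=1$ and $Z_{11}=Z_{10}Z_{01}$. Let $\tau_A$ and $\tau_B$ move the last colour of each string to the first place, and let the indices of $S$ now count colours along the two strings. For $p,q\geq1$, formula (\ref{Zu}) becomes
\begin{equation}
Z_{10}=\tau_A\,S_{pq}\cdots S_{p1},\qquad Z_{01}=S_{p1}^{-1}\cdots S_{11}^{-1}\,\tau_B. \label{hol}
\end{equation}
For $S=1$ the twists are roots of unity, as in the Bethe equations of \cite{FO}. We also obtain their multiplicities: $Z_{10}$ has the eigenvalue $e^{2\pi ij/p}$ on $A^{\otimes p}$ exactly
\[
\frac1p\sum_{k=1}^{p}n^{\gcd(k,p)}e^{-2\pi ijk/p}
\]
times, and similarly for $Z_{01}$. When $S=1$ and a string is empty, its shift is replaced by the number $n$ or $m$.

A second solvable case is $n=m$ and $S=S(v)=(v+iP)/(v+i)$ with $v$ real. This is a Hermitian $U(n)$-invariant deformation of the $SU(N)$ model, which is recovered as $v\to\infty$. Since $S(0)=P$ and $S(-v)=S(v)^{-1}$, the operators (\ref{hol}) are the values at $u=0$ and $u=-v$ of
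\[
\tr_0\,S_{0b_q}(u+v)\cdots S_{0b_1}(u+v)\,S_{0a_p}(u)\cdots S_{0a_1}(u),
\]
where $a_j$ and $b_k$ denote the factors of the two strings. This is an inhomogeneous $SU(n)$ Heisenberg transfer matrix, so the twists are given by the nested Bethe Ansatz \cite{KR}. For a general $S$ we have no closed formula for them.

One might hope that representations without a grading lead to new Bethe equations. They do not.

\medskip\noindent
(IV) \emph{In any representation, Hermitian or not, every eigenvalue $\Lambda(\lambda)$ of the family $t(\lambda)$ is an eigenvalue of (\ref{tw}) on the same number of sites, for some $z$ independent of $\lambda$.}
\medskip

The proof uses the spin and $\eta$-pairing symmetries of (\ref{W}). Together with the scalars they generate the group $G$ of pairs $\gamma=(\gamma_s,\gamma_c)\in GL_2\times GL_2$ with $\det\gamma_s=\det\gamma_c$, acting on $W=W_s\oplus W_c$. By Howe duality for $O(L)$ and $so(4)$ on the Fock space, ${\cal A}_L$ is the full commutant of $G$ on $W^{\otimes L}$ \cite{HO}; see \cite{MM} for the Hubbard setting. We view $b\in{\cal A}_{k+L}$ as carrying $k$ auxiliary sites from the left of the chain to its right, and we put
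\[
\hat b(\gamma)=\tr_{\rm aux}\big(\gamma^{\otimes k}\,\Pi\,b\big)\in\End W^{\otimes L},\qquad
\Phi(b)=\tr_{\rm aux}\big(\Pi\,\rho(b)\big)\in\End V^{\otimes L}.
\]
This is the construction known as the horizontal trace of a monoidal category. We claim that $\hat b\mapsto\Phi(b)$ is an algebra homomorphism on the span of all the functions $\hat b$.

Products correspond on both sides to the juxtaposition of auxiliary sites, so we need only show that the map is well defined. Since $\hat b$ is homogeneous of degree $k$ in $\gamma$, we may fix $k$. Let $e^Y_{ij}$ be matrix units of the semisimple algebra ${\cal A}_k$. By cyclicity of the traces, neither $\hat b$ nor $\Phi(b)$ changes if $b$ is replaced by $\sum_Yb_Y$, where
\[
b_Y=\sum_i(1\otimes e^Y_{1i})\,b\,(e^Y_{i1}\otimes1).
\]
The spaces $e^Y_{11}W^{\otimes k}$ are inequivalent irreducible $G$-modules, so their matrix elements are linearly independent functions of $\gamma$. Hence $\hat b=0$ forces every $b_Y$ to vanish, and then $\Phi(b)=0$. This proves the claim.

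For $b=\check T(\lambda)$ we get $\Phi(b)=t(\lambda)$, while $\hat b=t_W(\lambda;\gamma)$ is the transfer matrix of (\ref{W}) twisted by $\gamma$. The scalar functions $\tr\gamma_s$, $\tr\gamma_c$ and $\det\gamma_s$ are also of the form $\hat b$. For them we take $b$ to be the ordinary permutation of the auxiliary sites past the chain, times the projector on $W_s$, $W_c$ or $\Lambda^2W_s$. Their three images commute with each other and with $t(\lambda)$.

The coefficients of the characteristic polynomial of $t_W(\lambda;\gamma)$ are polynomials in $\gamma$, invariant under conjugation. They are symmetric in the eigenvalues of $\gamma_s$ and in those of $\gamma_c$, so they are polynomials in the three scalar functions. We can therefore apply our homomorphism to the Cayley-Hamilton identity of $t_W$. Evaluate the result on a vector of eigenvalue $\Lambda(\lambda)$ which is also an eigenvector of the three images. We find
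\[
\det\big(\Lambda(\lambda)-t_W(\lambda;\gamma)\big)=0\quad\text{for all }\lambda,
\]
where $\gamma$ is a diagonal pair, possibly singular, whose traces and determinant are the three eigenvalues. The matrices $t_W(\lambda;\gamma)$ commute and are analytic near $\lambda=0$, so $\Lambda$ coincides with one of their eigenvalues. Finally, (\ref{W}) is graded with one-dimensional $V_\alpha$. By (III), $t_W(\lambda;\gamma)$ is in each sector similar to (\ref{tw}) with $z_\alpha=\gamma_\alpha Z_\alpha$. This proves (IV).

To summarize, the $SU(N)$ Hubbard $R$-matrix rests on the relations (\ref{a1})--(\ref{a3}), which define a quotient of the group algebra of $O(L)$. Maassarani's models exhaust their Hermitian representations with $r>0$ up to equivalence, but are far from doing so up to isomorphism. The gate models supply new non-additive $R$-matrices for every $N\ge3$, and on a ring every representation is governed by twisted Hubbard transfer matrices. The transport argument uses only the conservation of two particle numbers, so the same gates can be inserted in any four-state $R$-matrix with that property, such as the quantum deformation of \cite{BK}. We have not classified up to isomorphism the ungraded Hermitian representations, which can occur only when $x=y$ or $x'=y'$, as in the class $N=M$. Nor have we determined which triples $(d_s,d_c,r)$ occur without Hermiticity.

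\end{document}
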